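\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Magnetic billiards and the conformal angle]
{On the conformal angle and totally integrable magnetic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bialy's theorem that a totally integrable
convex billiard on a surface of constant curvature, in a weak constant
magnetic field, is circular. The proof uses the difference of the
angles at the two ends of a chord. In a conformal model this
difference is given by a formula which involves neither the field nor
the curvature, so one integration by parts settles all cases at once.
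\end{abstract}

\maketitle

\section{Introduction and the result}

Let $S$ be the plane, the unit sphere or the hyperbolic plane, and let
$\gamma\subset S$ be a $C^2$ simple closed convex curve of length $P$
and geodesic curvature $k$, oriented so that the domain lies on its
left. Fix a constant magnetic field $\beta$ with
$$0\le\beta<\min k .$$
The ball travels inside $\gamma$ along arcs of geodesic curvature
$\beta$, called chords, and is reflected elastically at $\gamma$. This
model goes back to Robnik and Berry \cite{RB}. A chord which leaves
$\gamma$ at the point of arc length $x$ with the angle $\phi$ arrives
at a point $y$, where the next chord leaves with an angle $\psi$. The
billiard map is $T(x,\phi)=(y,\psi)$, acting on the phase cylinder
$\Omega=(\mathbb R/P\mathbb Z)\times(0,\pi)$.

We take for granted the same basic facts about $T$ as \cite{B12} does
(see \cite{BK,G,T} for background). Namely, $T$ is a $C^1$
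diffeomorphism of $\Omega$ preserving the form
$\sin\phi\,dx\wedge d\phi$, and it is a twist map: as $\phi$ runs over
$(0,\pi)$, the point $y$ runs from $x$ to $x+P$ with
$\partial y/\partial\phi>0$. We write $d\mu=\sin\phi\,dx\,d\phi$.

\begin{definition}
The map $T$ is totally integrable if each point of $\Omega$ lies on a
$T$-invariant, non-contractible, simple closed curve.
\end{definition}

The purpose of this note is to give a simpler proof of the following
result.

\begin{theorem}[Bialy \cite{B12}]\label{main}
If $T$ is totally integrable, then $\gamma$ is a circle.
\end{theorem}

Besides the basic facts above, we quote only two classical theorems of
G.~D.~Birkhoff: the ergodic theorem and the graph theorem for
invariant curves. Both are stated in Section~\ref{s:hopf}.

\begin{remark}
For $\beta=0$ the theorem was proved in the plane by Bialy \cite{B93},
following E.~Hopf \cite{H}, and then by Wojtkowski \cite{W} with the
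mirror formula. It was extended to the sphere and the hyperbolic plane
in \cite{B13}. See \cite{BM} for a survey, including the planar
approach through the support function. The only earlier proof of the
full statement known to us is that of \cite{B12}. It constructs a
measurable solution of a magnetic mirror equation, integrates it in
five separate cases using a magnetic Santal\'o formula, and concludes
with the Gauss--Bonnet formula and the isoperimetric inequality of
each geometry. The proof below needs none of these steps and has no
cases.
\end{remark}

\begin{remark}
Two ideas are borrowed. Averaging an inequality along the directions
given by invariant curves is Hopf's method, in the discrete form of
\cite{B93}. The function $\theta=\phi-\psi$ is, up to sign, the
conformal angle of Doyle and Schramm from the theory of knot energies,
that is, the argument of the infinitesimal cross ratio \cite{LO}. Its
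use here was suggested by the M\"obius energy of O'Hara and Solanes
\cite{OS}, see Remark~\ref{r:energy}. We have not found it applied to
billiard rigidity before.
\end{remark}

\begin{remark}
As in \cite{B12}, it is enough to assume that $T$ has no conjugate
points, see Remark~\ref{r:conj}.
\end{remark}

\section{The conformal angle of a magnetic chord}

By the twist condition, $(x,y)$ are global $C^1$ coordinates on
$\Omega$. They range over the strip $0<y-x<P$, taken modulo the shift
by $(P,P)$. From now on $\phi$, $\psi$ and
$$\theta=\phi-\psi\in(-\pi,\pi)$$
are functions of $(x,y)$, and subscripts $x,y$ denote partial
derivatives.

Choose an orientation preserving conformal chart with values in
$\mathbb C$: the plane itself, the Poincar\'e disc, or the
stereographic projection from a point outside the closed domain. In
this chart the curves of constant geodesic curvature are exactly the
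arcs of Euclidean circles and lines. Let $z(x)\in\mathbb C$ be the
point of $\gamma$ with parameter $x$, and put
$$w(x,y)=\frac{|z'(x)|\,|z'(y)|}{|z(x)-z(y)|^2}>0 .$$

\begin{lemma}\label{l:angle}
\begin{enumerate}
\item[(a)] $\theta_{xy}=\theta_{yx}=-2w\sin\theta$.
\item[(b)] $\theta_x$ and $\theta_y$ tend to $0$ uniformly as $y-x$
tends to $0$ or to $P$. In particular, they are bounded.
\item[(c)] If $\theta\equiv0$, then $\gamma$ is a circle.
\end{enumerate}
\end{lemma}

\begin{proof}
The chord leaves $z(x)$ in the direction $\arg z'(x)+\phi$ and reaches
$z(y)$ in the direction $\arg z'(y)-\psi$. It is a circular arc or a
segment, so these two directions add up to $2\arg(z(y)-z(x))$ modulo
$2\pi$. Hence
\begin{equation}\label{e:cross}
\frac{z'(x)z'(y)}{(z(x)-z(y))^2}=w\,e^{-i\theta}.
\end{equation}
The logarithmic derivative of (\ref{e:cross}) in $x$ gives
\begin{equation}\label{e:thetax}
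\theta_x=\im\left(\frac{2z'(x)}{z(x)-z(y)}-\frac{z''(x)}{z'(x)}\right),
\end{equation}
and $\theta_y$ is given by the same expression with $x$ and $y$
interchanged. Differentiating (\ref{e:thetax}) in $y$ we get
$\theta_{xy}=\im(2we^{-i\theta})$, and likewise for $\theta_{yx}$.
This is (a).

Since $z$ is $C^2$ and periodic, Taylor's formula gives, uniformly in
$x$,
$$\frac{2z'(x)}{z(x)-z(x+t)}=-\frac2t+\frac{z''(x)}{z'(x)}+o(1),
\qquad t\to0 .$$
The term $2/t$ is real, so taking $t=y-x$ or $t=y-x-P$ in
(\ref{e:thetax}) proves (b) for $\theta_x$. The case of $\theta_y$ is
symmetric.

If $\theta\equiv0$, then by (\ref{e:thetax}) the M\"obius map
$\zeta\mapsto 2z'(0)/(z(0)-\zeta)$ sends $\gamma\setminus\{z(0)\}$
into a horizontal line. So the closed curve $\gamma$ is a circle in
the chart, and therefore on $S$.
\end{proof}

\section{Hopf type inequality}\label{s:hopf}

Put $p=\phi_y$ and $q=-\psi_x$. The twist condition says that $p>0$,
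and the equality $\sin\phi\,dx\wedge d\phi=\sin\psi\,dy\wedge d\psi$
says that
\begin{equation}\label{e:area}
p\sin\phi=q\sin\psi .
\end{equation}
Thus $q>0$, and (\ref{e:area}) is the density of $\mu$ with respect to
$dx\,dy$. Define
$$F=\frac{\theta_x}{\sin\phi}+\frac{\theta_y}{\sin\psi},
\qquad\text{so that}\qquad
F\,d\mu=(p\,\theta_x+q\,\theta_y)\,dx\,dy .$$
The measures $p\,dx\,dy=dx\,d\phi$ and $q\,dx\,dy=dy\,d\psi$ both have
mass $\pi P$. Hence $F\in L^1(\mu)$ by Lemma~\ref{l:angle}(b).

Birkhoff's graph theorem \cite[Ch.~I]{He} states that an invariant
non-contractible simple closed curve of an area preserving $C^1$ twist
map is the graph of a Lipschitz function $\phi=u(x)$. His ergodic
theorem states that the time averages of an integrable function under
a map preserving a finite measure converge almost everywhere, and that
the limit has the same integral as the function.

\begin{lemma}\label{l:hopf}
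If $T$ is totally integrable, then $\int_\Omega F\,d\mu\le0$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega$ and an invariant Lipschitz graph through it. On
this graph $T$ induces a circle homeomorphism $x\mapsto y$, which is
increasing because $x<y<x+P$. Let $v_0=(1,\sigma_0)$, in the
coordinates $(x,\phi)$, be a limit of normalized secants joining
$\omega$ to points of the graph on its right. Then
$v_n=DT^nv_0\neq0$ is a limit of positive multiples of right secants
at $T^n\omega=(x_n,\phi_n)$. Therefore
$$v_n=\xi_n\,(1,\sigma_n),\qquad \xi_n>0,$$
with $|\sigma_n|$ bounded by the Lipschitz constant of the graph.

In the coordinates $(x,y)$ the vector $v_n$ is $(\xi_n,\xi_{n+1})$.
Put $r=\xi_{n+1}/\xi_n>0$ and evaluate $d\phi$ and $d\psi$ on $v_n$.
Since $\theta_x=\phi_x+q$ and $\theta_y=p-\psi_y$, we get at the point
$T^n\omega$
\begin{align*}
\sigma_n&=\phi_x+pr=\theta_x-q+pr,\\
\sigma_{n+1}&=\psi_y-q/r=p-\theta_y-q/r .
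\end{align*}
Consequently
$$p\,\sigma_n-q\,\sigma_{n+1}=p\,\theta_x+q\,\theta_y+\frac{(pr-q)^2}{r}.$$
Drop the square and divide by (\ref{e:area}):
\begin{equation}\label{e:tel}
F(T^n\omega)\le\frac{\sigma_n}{\sin\phi_n}
-\frac{\sigma_{n+1}}{\sin\phi_{n+1}} .
\end{equation}
The graph is a compact subset of $\Omega$, so the sequence
$\sigma_n/\sin\phi_n$ is bounded. By (\ref{e:tel}) the sums
$\sum_{n<N}F(T^n\omega)$ are bounded above as $N\to\infty$. Thus the
time average of $F$ is non-positive wherever it exists, and the lemma
follows from the ergodic theorem.
\end{proof}

\section{Proof of rigidity}

The opposite inequality holds for every table.

\begin{lemma}\label{l:parts}
$\displaystyle\int_\Omega F\,d\mu
=2\iint_\Omega w\,\theta\sin\theta\,dx\,dy .$
\end{lemma}

\begin{proof}
Let $\Omega_\epsilon=\{\epsilon\le y-x\le P-\epsilon\}\subset\Omega$.
Integrate $p\,\theta_x=\phi_y\theta_x$ by parts in $y$, and
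$q\,\theta_y=-\psi_x\theta_y$ by parts in $x$. The boundary terms are
integrals of $\phi\,\theta_x$ and $\psi\,\theta_y$ over
$\partial\Omega_\epsilon$, and they tend to $0$ with $\epsilon$ by
Lemma~\ref{l:angle}(b). Using Lemma~\ref{l:angle}(a) we obtain
$$\int_{\Omega_\epsilon}F\,d\mu
=-\iint_{\Omega_\epsilon}(\phi-\psi)\,\theta_{xy}\,dx\,dy+o(1)
=2\iint_{\Omega_\epsilon}w\,\theta\sin\theta\,dx\,dy+o(1).$$
Now let $\epsilon\to0$. The left side converges because $F$ is
integrable, and the last integral converges monotonically because
$\theta\sin\theta\ge0$ for $|\theta|<\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{l:hopf} and~\ref{l:parts}, the continuous non-negative
function $w\,\theta\sin\theta$ has a non-positive integral, so it
vanishes identically. As $w>0$ and $|\theta|<\pi$, this means that
$\theta\equiv0$. By Lemma~\ref{l:angle}(c), $\gamma$ is a circle.
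\end{proof}

\begin{remark}\label{r:conj}
Suppose only that $T$ has no conjugate points. Hopf's construction for
twist maps (\cite{B93}, \cite[Theorem 3.1]{B13}) then gives a
measurable field of non-vertical lines which is invariant under $DT$,
together with the orientation $dx>0$. If $\sigma$ is its slope and
$g=\sigma/\sin\phi$, the computation leading to (\ref{e:tel}) gives
$F\le g-g\circ T$. By Poincar\'e recurrence, $g(T^N\omega)$ is bounded
along a subsequence for almost every $\omega$. So the time average of
$F$ is again non-positive almost everywhere, and $\gamma$ is a circle
as before.
\end{remark}

\begin{remark}\label{r:energy}
In the plane with $\beta=0$, and with $l$ the length of the chord,
Lemma~\ref{l:parts} becomes
$$\iint\frac{\sin\phi\,\sin\psi}{l^2}\,dx\,dy
=\pi^2+\frac12\iint\frac{\theta\sin\theta}{l^2}\,dx\,dy .$$
The left side is a constant multiple of the M\"obius invariant energy
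of $\gamma$ introduced in \cite{OS}. As far as we recall, its
expression through $\theta\sin\theta$ is also due to O'Hara and
Solanes, and we claim no novelty for this special case. In the proof
above this energy takes the place of the isoperimetric defect.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} N.~Berglund, H.~Kunz, Integrability and ergodicity of
classical billiards in a magnetic field. J. Statist. Phys. 83 (1996),
81--126.

\bibitem{B93} M.~Bialy, Convex billiards and a theorem by E.~Hopf.
Math. Z. 214 (1993), 147--154.

\bibitem{B12} M.~Bialy, On totally integrable magnetic billiards on
constant curvature surface. Electron. Res. Announc. Math. Sci. 19
(2012), 112--119; arXiv:1208.2455.

\bibitem{B13} M.~Bialy, Hopf rigidity for convex billiards on the
hemisphere and hyperbolic plane. Discrete Contin. Dyn. Syst. 33
(2013), 3903--3913; arXiv:1205.3873.

\bibitem{BM} M.~Bialy, A.~E.~Mironov, Integrable billiards and related
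topics. arXiv:2510.03790.

\bibitem{G} B.~Gutkin, Hyperbolic magnetic billiards on surfaces of
constant curvature. Comm. Math. Phys. 217 (2001), 33--53.

\bibitem{He} M.~R.~Herman, Sur les courbes invariantes par les
diff\'eomorphismes de l'anneau, Vol.~1. Ast\'erisque 103--104 (1983).

\bibitem{H} E.~Hopf, Closed surfaces without conjugate points. Proc.
Nat. Acad. Sci. U.S.A. 34 (1948), 47--51.

\bibitem{LO} R.~Langevin, J.~O'Hara, Conformally invariant energies of
knots. J. Inst. Math. Jussieu 4 (2005), 219--280.

\bibitem{OS} J.~O'Hara, G.~Solanes, M\"obius invariant energies and
average linking with circles. Tohoku Math. J. 67 (2015), 51--82;
arXiv:1010.3764.

\bibitem{RB} M.~Robnik, M.~V.~Berry, Classical billiards in magnetic
fields. J. Phys. A 18 (1985), 1361--1378.

\bibitem{T} S.~Tabachnikov, Remarks on magnetic flows and magnetic
billiards, Finsler metrics and a magnetic analog of Hilbert's fourth
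problem. In: Modern dynamical systems and applications, Cambridge
Univ. Press, 2004, 233--250.

\bibitem{W} M.~P.~Wojtkowski, Two applications of Jacobi fields to the
billiard ball problem. J. Differential Geom. 40 (1994), 155--164.

\end{thebibliography}

\end{document}
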